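\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\bg}{\mathbf{G}}
\newcommand{\bs}{\mathbf{S}}
\newcommand{\ct}{\mathcal{T}}
\newcommand{\cu}{\mathcal{U}}
\newcommand{\cw}{\mathcal{W}}

\begin{document}

\title{A Short Proof of the Capacity of Private Information Retrieval
from Byzantine and Colluding Databases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A user wants one of $M$ messages replicated on $N$ databases, of which any $T$
may pool their queries and any $B$ may answer incorrectly. Banawan and Ulukus
showed that the single-round, zero-error capacity of this problem is
$\frac{K}{N}\cdot\frac{1-T/K}{1-(T/K)^M}$, where $K=N-2B>T$. We give a short
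proof that uses only polynomial interpolation and the basic properties of
entropy. The symbols returned by a database are indexed by the cube
$\{1,\dots,K\}^M$, and message $m$ takes part in a symbol when the $m$th
coordinate exceeds $T$. The user decodes with two interpolations on each line
parallel to the axis of the desired message. This replaces the rounds and the
enumeration of message subsets in earlier schemes. The converse is one entropy
recursion, and it does not assume the capacity for colluding databases. The
proof covers all parameters. In the range $2B+1\le N\le 2B+T$ it gives the
capacity $\frac{N-2B}{NM}$, which corrects the value $\frac{1}{(2B+1)M}$ in the
original statement.
\end{abstract}

\section{Introduction}

Private information retrieval (PIR), introduced by Chor et al.~\cite{Chor}, lets
a user fetch a message from several databases while hiding which message it is.
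For long messages the cost is dominated by the download, and the best ratio of
message length to download is called the capacity. Sun and Jafar found the
capacity for replicated databases~\cite{SunJafar}, and then for the case in which
any $T$ databases may collude and some may stay
silent~\cite{SunJafarColluding}.

A database may also return a wrong answer, because its copy is out of date or
because it is malicious. PIR with such Byzantine databases (BPIR) goes back to
Beimel and Stahl~\cite{BeimelStahl}, and its single-round capacity is due to
Banawan and Ulukus~\cite{BU}. Their scheme extends that
of~\cite{SunJafarColluding}. It lists the subsets of messages round by round,
attaches to each subset of undesired messages an MDS code whose dimensions
depend on the round, and corrects errors with punctured codes and an outer code.
Their converse symmetrizes the scheme, applies a cut-set argument, and then
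quotes the capacity theorem of~\cite{SunJafarColluding}.

Several other constructions are related. Zhang and Ge~\cite{ZhangGe} treat coded
storage with Byzantine databases. They sort the queries into blocks labelled by
subsets of messages, and reuse one short MDS code on groups of blocks. The recent
scheme of Sun and Zhang~\cite{SunZhang} has a similar layout. Both recover the
rate of~\cite{BU} for replicated storage. D'Oliveira and El
Rouayheb~\cite{OneShot} reach the capacity for $B=0$ by refining and lifting a
secret-sharing scheme. The algebraic scheme of Tajeddine et al.~\cite{Tajeddine}
is simple, but meets the BPIR capacity only as $M\to\infty$. The multi-round
problem, whose capacity is different, is solved for $T=1$ in~\cite{YaoMulti}.

In this paper we prove the BPIR capacity theorem from first principles. Let
$K=N-2B$. A distance argument shows that correcting $B$ wrong answers is the same
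as decoding from any $K$ correct ones, so neither direction of the proof has to
deal with errors again. For achievability, we index the answer symbols by the
cube $\{1,\dots,K\}^M$. The lines in the direction of any one message partition
this cube, and along such a line the set of interfering messages is constant.
Thus the side information is matched to the interference automatically, and all
lines are decoded by the same rule. No rounds, subsets or binomial sums are
needed. For the converse, we keep the $K$ databases with the smallest answers
and, at each step, the $T$ largest terms of a chain rule. This removes the
symmetrization and the averaging over colluding sets.

Our contribution is this simplification, and the underlying mechanisms are
known. Mixing each message with a random invertible matrix, aligning the
interference in a common MDS code, and conditioning on one message at a time in
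the converse are all from~\cite{SunJafarColluding}. Our lines play the role of the
groups in~\cite{ZhangGe}. Vectors with one coordinate per message, where a vector
of dummy entries costs no download, appear for $T=1$ as the random queries of
Tian, Sun and Chen~\cite{TSC}. The distance argument is the classical criterion
for error correction, and related reductions for PIR are
in~\cite{BeimelStahl,BU,Eriguchi}. The chain-rule step is a standard way to prove
inequalities of Han's type~\cite{Han}. None of these works is needed to follow
the proof.

\section{Problem Formulation}

We use the model of~\cite{BU}, with $M\ge1$, $B\ge0$ and $1\le T\le N$. Write
$[n]=\{1,\dots,n\}$ and $W_{1:m}=(W_1,\dots,W_m)$. Entropies are in $q$-ary
units. Each of the $N$ databases stores the message set $\cw=W_{1:M}$, where the
$W_m$ are independent and uniform column vectors in $\F^L$. The length $L\ge1$ and
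the field size $q$ may be as large as needed.

To retrieve $W_i$, the user draws discrete random queries
$Q^{[i]}=(Q_1^{[i]},\dots,Q_N^{[i]})$ independently of $\cw$, and sends
$Q_n^{[i]}$ to database $n$. The \emph{honest answer} of that database is
\begin{align}
A_n^{[i]}=a_n(Q_n^{[i]},\cw),
\end{align}
where $a_n$ is a fixed function. A set of databases used as a subscript denotes
the corresponding tuple. A scheme has to meet two requirements.

\begin{itemize}
\item \emph{Privacy.} For every $\ct\subseteq[N]$ with $|\ct|\le T$, the
distribution of $Q_\ct^{[i]}$ is the same for all $i$.
\item \emph{Reliability.} The user recovers $W_i$ from the queries and the
received answers, with zero error, whenever at most $B$ of the received answers
differ from the honest ones. The wrong answers may be arbitrary and coordinated.
\end{itemize}

The rate of a scheme is
\begin{align}
R=\frac{L}{\sum_{n=1}^N H(A_n^{[i]})},
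\end{align}
which by privacy does not depend on $i$. The capacity $C$ is the supremum of $R$
over private and reliable schemes, and is $0$ if there are none. In our schemes
the user reads a fixed number of symbols from each database, filling in any
missing ones with zeros, so Byzantine databases cannot increase the download.

\section{Main Result and Discussions}

\begin{theorem}\label{thm}
Let $K=N-2B$. The capacity of single-round BPIR with $B$ Byzantine and $T$
colluding databases is
\begin{align}\label{capacity}
C=\begin{cases}
\displaystyle\frac{K}{N}\cdot\frac{1-T/K}{1-(T/K)^M}, & \text{if } 2B+T<N,\\[3mm]
\displaystyle\frac{K}{NM}, & \text{if } 2B+1\le N\le 2B+T,\\[3mm]
0, & \text{if } N\le 2B.
\end{cases}
\end{align}
\end{theorem}

We prove achievability in Section~\ref{sec:ach} and the converse in
Section~\ref{sec:conv}.

\begin{remark}
The first and third cases are exactly as in~\cite[Theorem~1]{BU}. In the second
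case, the arXiv version of that theorem states $C=\frac{1}{(2B+1)M}$, the rate of
downloading $2B+1$ full copies. Since
\begin{align}
K(2B+1)-N=2B(N-2B-1),
\end{align}
that value agrees with ours when $B=0$ or $N=2B+1$. Otherwise it is too small, so
this clause cannot be proved as printed. For example, let $N=4$, $B=1$ and $T=2$.
Downloading every message through a $(4,2)$ Reed--Solomon code is private and
corrects one wrong answer. Its rate is $\frac{1}{2M}$, which exceeds
$\frac{1}{3M}$.
\end{remark}

\begin{remark}
The first case can be written as $C=\frac{K-T}{N\,(1-(T/K)^M)}$, and each factor
is visible in the scheme. The user gains $K-T$ desired symbols per cell of the
cube, on average. A cell costs $N$ downloaded symbols unless it is empty, and a
fraction $(T/K)^M$ of the cells are empty.
\end{remark}

\begin{remark}
Our scheme works for every $q\ge NK$, regardless of $M$, whereas the outer MDS
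code of~\cite{BU} has length $NK^{M-1}$. On the other hand, our messages have
length $(K-T)K^M$ instead of $K^M$. Neither parameter affects the capacity.
\end{remark}

\section{Achievability Proof}\label{sec:ach}

\subsection{Preliminaries}

We use two forms of polynomial interpolation. A polynomial of degree less than
$k$ is determined by its values at $k$ distinct points. Also, the vectors
$(1,\alpha,\dots,\alpha^{k-1})$ for at most $k$ distinct points $\alpha$ are
linearly independent.

The first lemma is the only step of the proof that involves wrong answers. The
converse will use it as well.

\begin{lemma}[Reliability]\label{lem:distance}
A scheme is reliable if and only if the following holds for every $i$ and every
possible value of $Q^{[i]}$: if two realizations $w,w'$ of $\cw$ give the same
honest answers at $N-2B$ or more databases, then $w_i=w'_i$.
\end{lemma}

\begin{proof}
Fix $i$ and the queries. Call a tuple of received answers \emph{consistent} with
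$w$ if it differs from the honest answers for $w$ at no more than $B$ databases.
Zero-error decoding is possible exactly when any two realizations that share a
consistent tuple have the same $i$th message. If $w$ and $w'$ share such a tuple,
their honest answers differ at no more than $2B$ databases. Conversely, if they
differ at no more than $2B$ databases, split these databases into two sets of
size at most $B$. The tuple that follows $w'$ on the first set and $w$ everywhere
else is consistent with both.
\end{proof}

Thus, for $K\ge1$, reliability means that the honest answers of any $K$
databases, together with the queries, determine $W_i$. The second lemma is the
mixing principle of~\cite[Lemma~1]{SunJafarColluding}, in the rectangular form
of~\cite{YaoPatterns}.

\begin{lemma}[Mixing]\label{lem:mix}
Let $\bs$ be uniform among the invertible $L\times L$ matrices over $\F$, and let
$\bg$ be a fixed $r\times L$ matrix of rank $r$. Then $\bg\bs$ has the same
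distribution as the first $r$ rows of $\bs$.
\end{lemma}

\begin{proof}
Add rows below $\bg$ to obtain an invertible matrix $\mathbf{P}$. Then $\bg\bs$
consists of the first $r$ rows of $\mathbf{P}\bs$, and $\mathbf{P}\bs$ is
distributed as $\bs$.
\end{proof}

For the rest of this section, assume $K\ge1$ and $q\ge NK$, and fix distinct
points $\alpha_{n,j}\in\F$ for $n\in[N]$ and $j\in[K]$.

\subsection{Motivating Example: $M=2$, $N=5$, $T=2$, $B=1$}

We take the first example of~\cite{BU}, so $K=3$ and $L=9$. The answer of each
database is a $3\times3$ array in which $W_1$ appears in the last row and $W_2$ in
the last column. The other four cells are empty.

To retrieve $W_1$, the user draws random invertible matrices $\bs_1$ and $\bs_2$.
The nine entries of $\bs_1W_1$ serve as the coefficients of three polynomials
$f_1,f_2,f_3$ of degree less than $3$. Six entries of $\bs_2W_2$ serve as the
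coefficients of a polynomial $g$ of degree less than $6$. Database $n$ returns
the five symbols in Table~\ref{table}.

\begin{table}[h]
\centering
\caption{The answer of database $n$ when $W_1$ is desired.}\label{table}
\medskip
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c|c|}
\hline
 & $x_2=1$ & $x_2=2$ & $x_2=3$\\
\hline
$x_1=1$ & & & $g(\alpha_{n,1})$\\
\hline
$x_1=2$ & & & $g(\alpha_{n,2})$\\
\hline
$x_1=3$ & $f_1(\alpha_{n,3})$ & $f_2(\alpha_{n,3})$ &
$f_3(\alpha_{n,3})+g(\alpha_{n,3})$\\
\hline
\end{tabular}
\end{table}

Any three honest answers give six values of $g$, and hence $g$ itself. They then
give three values of each $f_k$, and hence $W_1$. By Lemma~\ref{lem:distance}, one
wrong answer can be tolerated. To retrieve $W_2$, the user exchanges the roles of
rows and columns, which leaves the shape of the array unchanged. In both cases
any two databases see six linearly independent forms in each message, so
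Lemma~\ref{lem:mix} gives privacy. The rate is $\frac{9}{25}$.

\subsection{General Achievable Scheme}

If $K\le T$, take $L=K$ and read each message as a polynomial of degree less than
$K$. Database $n$ returns the values of all $M$ polynomials at $\alpha_{n,1}$. The
queries are constant, and any $K$ honest answers determine every message. This
achieves the rate $\frac{K}{NM}$. From now on let $K>T$ and $L=(K-T)K^M$.

\subsubsection{The Format of the Answers}

A \emph{cell} is a point $x\in[K]^M$. Message $m$ is \emph{present} in $x$ if
$x_m>T$. The query to database $n$ lists one row vector $v_{n,m,x}\in\F^L$ for each
pair $(m,x)$ with $x_m>T$, in lexicographic order of $(m,x)$. The honest answer
has one symbol per cell,
\begin{align}\label{answer}
A_n(x)=\sum_{m\,:\,x_m>T} v_{n,m,x}\,W_m .
\end{align}
In the $T^M$ cells of $[T]^M$ the sum is empty. These symbols are known to be zero
and are not sent. Nothing so far depends on the desired message.

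\subsubsection{The Choice of the Queries}

Let $W_i$ be desired. Partition the cube into $K^{M-1}$ \emph{lines}, each obtained
by letting $x_i$ run through $[K]$ with the other coordinates fixed. Say that a
message \emph{meets} a line if it is present in some cell of the line. The desired
message meets every line, in the $K-T$ cells with $x_i>T$. A message $m\ne i$ meets
$(K-T)K^{M-2}$ lines, and is present in all $K$ cells of each.

The user draws independent uniform invertible $L\times L$ matrices
$\bs_1,\dots,\bs_M$. For each line $\ell$ that message $m$ meets, let $\bs_{m,\ell}$
be a block of $k_m$ rows of $\bs_m$, where
\begin{align}
k_m=\begin{cases}K(K-T), & m=i,\\ KT, & m\ne i.\end{cases}
\end{align}
The positions of the blocks are not random, and different lines get disjoint
blocks. This uses all $L$ rows of $\bs_i$, and $T(K-T)K^{M-1}\le L$ rows of every
other $\bs_m$. For a cell $x$ on the line $\ell$ with $x_m>T$, set
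\begin{align}\label{query}
v_{n,m,x}=(1,\alpha,\dots,\alpha^{k_m-1})\,\bs_{m,\ell},
\qquad\text{where } \alpha=\alpha_{n,x_i}.
\end{align}
In other words, $v_{n,m,x}W_m=f_{m,\ell}(\alpha_{n,x_i})$, where $f_{m,\ell}$ is the
polynomial of degree less than $k_m$ with coefficient vector $\bs_{m,\ell}W_m$.

\subsection{Decodability, Privacy, and the Achievable Rate}

\emph{Decodability.} Fix a line $\ell$, and let $g_\ell$ be the sum of the
$f_{m,\ell}$ over the messages $m\ne i$ that meet $\ell$. Its degree is less than
$KT$. By \eqref{answer}, the cell $x$ of $\ell$ with $x_i=j$ carries
\begin{align}\label{line}
A_n(x)=\begin{cases}
g_\ell(\alpha_{n,j}), & j\le T,\\
g_\ell(\alpha_{n,j})+f_{i,\ell}(\alpha_{n,j}), & j>T.
\end{cases}
\end{align}
Take the honest answers of any $K$ databases. The cells with $j\le T$ give $g_\ell$
at $KT$ distinct points, which determines $g_\ell$. The other cells then give
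$f_{i,\ell}$ at $K(K-T)$ distinct points, which determines $f_{i,\ell}$. Together,
the lines yield $\bs_iW_i$, and hence $W_i$. The scheme is reliable by
Lemma~\ref{lem:distance}.

\medskip\noindent\emph{Privacy.} Fix a set $\ct$ of $T$ databases and a message $m$.
Stack the vectors $v_{n,m,x}$ with $n\in\ct$ and $x_m>T$, in lexicographic order of
$(n,x)$. There are $r=T(K-T)K^{M-1}$ of them, whatever $i$ is. By \eqref{query},
the stack equals $\bg_m\bs_m$ for a nonrandom $r\times L$ matrix $\bg_m$. Rows of
$\bg_m$ from different lines have disjoint supports. Within their block, the rows
from one line are vectors $(1,\alpha,\dots,\alpha^{k_m-1})$ at distinct points.
There are $T(K-T)\le k_m$ such rows if $m=i$, and $TK=k_m$ if $m\ne i$. Hence $\bg_m$
has rank $r$, and by Lemma~\ref{lem:mix} the stack is distributed as the first $r$
rows of $\bs_m$. The $M$ stacks are independent, and together they make up
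$Q_\ct^{[i]}$. So the distribution of $Q_\ct^{[i]}$ does not depend on $i$.

\medskip\noindent\emph{Rate.} Every database sends $K^M-T^M$ symbols, so
\begin{align}
R\ge\frac{(K-T)K^M}{N(K^M-T^M)}=\frac{K}{N}\cdot\frac{1-T/K}{1-(T/K)^M}.
\end{align}
This completes the achievability proof.

\begin{remark}
The user need not search over message sets to decode. Across all $N$ databases,
the first case of \eqref{line} is a Reed--Solomon codeword of length $NT$ and
dimension $KT$, received with at most $BT$ errors. After $g_\ell$ is subtracted,
the second case is a codeword of length $N(K-T)$ and dimension $K(K-T)$, received
with at most $B(K-T)$ errors. Since $N-K=2B$, ordinary Reed--Solomon decoding
corrects both.
\end{remark}

\section{Converse Proof}\label{sec:conv}

If $N\le2B$, the condition in Lemma~\ref{lem:distance} would force $w_i=w_i'$ for
all $w$ and $w'$. No scheme is reliable, and $C=0$.

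Now let $K\ge1$ and $t=\min(T,K)$, and consider any private and reliable scheme.
Let $\cu$ consist of $K$ databases with the smallest values of $H(A_n^{[1]})$, and
define
\begin{align}
D_m=H(A_\cu^{[m]}\mid Q^{[m]},W_{1:m-1}),\qquad m\in[M].
\end{align}

\begin{lemma}[Recursion]\label{lem:rec}
We have $D_M\ge L$, and $D_m\ge L+\frac{t}{K}D_{m+1}$ for $1\le m<M$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:distance}, $W_m$ is a function of $(A_\cu^{[m]},Q^{[m]})$. It is
also independent of $(Q^{[m]},W_{1:m-1})$. Therefore
\begin{align}\label{peel}
D_m=H(W_m,A_\cu^{[m]}\mid Q^{[m]},W_{1:m-1})
=L+H(A_\cu^{[m]}\mid Q^{[m]},W_{1:m}),
\end{align}
and in particular $D_M\ge L$.

Let $m<M$. The chain rule writes $D_{m+1}$ as a sum of $K$ terms,
\begin{align}
D_{m+1}=\sum_{n\in\cu}
H(A_n^{[m+1]}\mid A_{\cu\cap[n-1]}^{[m+1]},Q^{[m+1]},W_{1:m}).
\end{align}
Let $\ct\subseteq\cu$ index $t$ largest terms. Their sum is at least
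$\frac tK D_{m+1}$. Replacing $\cu$ by $\ct$ in the conditioning cannot decrease any
of them, so the chain rule for $\ct$ gives
\begin{align}\label{largest}
H(A_\ct^{[m+1]}\mid Q^{[m+1]},W_{1:m})\ge\frac tK D_{m+1}.
\end{align}

For fixed queries $z=(z_n)_{n\in\ct}$, put
$h(z)=H\big((a_n(z_n,\cw))_{n\in\ct}\mid W_{1:m}\big)$. The queries are independent
of $\cw$, so $H(A_\ct^{[i]}\mid Q^{[i]},W_{1:m})=\mathbb{E}\,h(Q_\ct^{[i]})$. By
privacy, this is the same for every $i$. Hence
\begin{align}
H(A_\cu^{[m]}\mid Q^{[m]},W_{1:m})
\ge H(A_\ct^{[m]}\mid Q^{[m]},W_{1:m})
=H(A_\ct^{[m+1]}\mid Q^{[m+1]},W_{1:m}).
\end{align}
Combining this with \eqref{peel} and \eqref{largest} proves the lemma.
\end{proof}

By the choice of $\cu$ and Lemma~\ref{lem:rec},
\begin{align}
\sum_{n=1}^N H(A_n^{[1]})
\ge\frac NK\sum_{n\in\cu}H(A_n^{[1]})
\ge\frac NK D_1
\ge\frac{NL}{K}\left(1+\frac tK+\dots+\frac{t^{M-1}}{K^{M-1}}\right).
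\end{align}
If $K>T$, then $t=T$ and this bounds $R$ by the first case of \eqref{capacity}. If
$K\le T$, then $t=K$ and it gives $R\le\frac{K}{NM}$. This completes the proof of
Theorem~\ref{thm}.

\begin{remark}
The tuple built in Lemma~\ref{lem:distance} arises when at most $B$ databases
answer honestly from a different copy of the message set. So, as in~\cite{BU},
the bound already holds for databases that are merely unsynchronized.
\end{remark}

\begin{remark}
Lemma~\ref{lem:distance} takes the place of~\cite[Lemma~4]{BU}, which asserts that
$K$ honest answers determine all of $\cw$. That assertion is too strong: in
Table~\ref{table}, three databases return $15$ symbols while $\cw$ has $18$. Only
the desired message has to be determined, and \eqref{peel} needs no more.
\end{remark}

\section{Conclusions and Future Directions}

We gave a self-contained proof of the single-round BPIR capacity for all
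parameters, including a correction in the range $2B+1\le N\le 2B+T$. Both
directions rest on the fact that reliability is equivalent to decoding from any
$N-2B$ honest answers. After that, the scheme is two interpolations on each line
of a cube, and the converse is one recursion. It would be interesting to see
whether the same indexing shortens the constructions for coded
storage~\cite{ZhangGe,SunZhang} and for arbitrary collusion
patterns~\cite{YaoPatterns}.

\begin{thebibliography}{99}

\bibitem{Chor} B. Chor, O. Goldreich, E. Kushilevitz, and M. Sudan. Private
information retrieval. \emph{Journal of the ACM}, 45(6), 1998.

\bibitem{SunJafar} H. Sun and S. A. Jafar. The capacity of private information
retrieval. \emph{IEEE Trans. Inf. Theory}, 63(7), 2017.

\bibitem{SunJafarColluding} H. Sun and S. A. Jafar. The capacity of robust
private information retrieval with colluding databases. \emph{IEEE Trans. Inf.
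Theory}, 64(4), 2018. arXiv:1605.00635.

\bibitem{BeimelStahl} A. Beimel and Y. Stahl. Robust information-theoretic
private information retrieval. \emph{Journal of Cryptology}, 20(3), 2007.

\bibitem{BU} K. Banawan and S. Ulukus. The capacity of private information
retrieval from Byzantine and colluding databases. arXiv:1706.01442, June 2017.
Journal version in \emph{IEEE Trans. Inf. Theory}, 65(2), 2019. Statements are
quoted from the arXiv version.

\bibitem{ZhangGe} Y. Zhang and G. Ge. Private information retrieval from MDS
coded databases with colluding servers under several variant models.
arXiv:1705.03186, 2017.

\bibitem{SunZhang} R. Sun and Y. Zhang. The capacity of private information
retrieval from coded storage systems with colluding, robust and Byzantine
servers. arXiv:2610.37412, 2026.

\bibitem{OneShot} R. G. L. D'Oliveira and S. El Rouayheb. One-shot PIR:
Refinement and lifting. arXiv:1810.05719, 2018.

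\bibitem{Tajeddine} R. Tajeddine, O. W. Gnilke, D. Karpuk, R. Freij-Hollanti, and
C. Hollanti. Private information retrieval from coded storage systems with
colluding, Byzantine, and unresponsive servers. \emph{IEEE Trans. Inf. Theory},
65(6), 2019.

\bibitem{YaoMulti} X. Yao, N. Liu, and W. Kang. The capacity of multi-round
private information retrieval from Byzantine databases. In \emph{IEEE ISIT},
2019. arXiv:1901.06907.

\bibitem{TSC} C. Tian, H. Sun, and J. Chen. Capacity-achieving private
information retrieval codes with optimal message size and upload cost.
\emph{IEEE Trans. Inf. Theory}, 65(11), 2019.

\bibitem{Eriguchi} R. Eriguchi, K. Kurosawa, and K. Nuida. On the optimal
communication complexity of error-correcting multi-server PIR. In \emph{Theory of
Cryptography Conference}, 2022.

\bibitem{Han} T. S. Han. Nonnegative entropy measures of multivariate symmetric
correlations. \emph{Information and Control}, 36(2), 1978.

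\bibitem{YaoPatterns} X. Yao, N. Liu, and W. Kang. The capacity of private
information retrieval under arbitrary collusion patterns. arXiv:2001.03843, 2020.

\end{thebibliography}

\end{document}
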